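\documentclass{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\usepackage{enumitem}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{assL}{Assumptions L}
\newtheorem*{assM}{Assumptions M}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\Vol}{\mathrm{Vol}_M}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\title{A Short Proof of the Convergence Rate of\\ Granulometric Smoothing on Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Granulometric smoothing estimates the highest density regions of a distribution on a $d$-dimensional Riemannian manifold by a union of balls centered at selected observations. Bol\'on, Casais and Rodr\'iguez-Casal showed that its Hausdorff error is almost surely of order $\max\{D_n,(\log n/n)^{2/(d+1)}\}$, uniformly in the level, where $D_n$ is the uniform error of a pilot density estimator. A short and self-contained proof of this theorem is given. It rests on a single property of the sample: two balls that meet share an observation once one of them is slightly enlarged. This property is applied once on each side of the boundary of the region. The volume assumption on the manifold is also removed, so the result holds on every complete and connected Riemannian manifold.
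\end{abstract}

\section{Introduction}
\label{sec:intro}

A natural summary of a probability distribution is the part of the space where its density $f$ is large. The sets
\[
L(\lambda)=\{x \colon f(x)\geq\lambda\}
\]
are called highest density regions (HDRs). Their connected components define clusters \citep{Hartigan1975}, and for small $\lambda$ their complements can be used to flag atypical observations \citep{Devroye1980}. When the observations are directions, orbits or tuples of angles, these sets are subsets of a Riemannian manifold~$M$.

Several estimators are available outside the Euclidean setting. \citet{Cuevas2006}, \citet{Saavedra2022} and \citet{Cholaquidis2022} study the level sets of a pilot estimator of $f$, while \citet{Jiang2017} selects a subset of the sample. Granulometric smoothing, introduced in $\R^d$ by \citet{Walther1997}, combines a pilot estimator with a shape condition and returns a finite union of balls. A related Euclidean method, based on $r$-convex hulls, is analyzed by \citet{RodriguezCasal2019}. \citet{Bolon2024} extended granulometric smoothing to manifolds, and their main result (Theorem~4.2 there) gives its convergence rate uniformly in~$\lambda$.

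Theirs is the only proof of that theorem known to us. It applies a covering lemma to two random sets, an erosion of $L(\lambda)$ and a thin shell around $L(\lambda)$. Both sets must first be shown to be unions of balls of a fixed radius, and the dilation of the shell must be computed. This calls for a calculus of Minkowski operations on manifolds, including an identity that depends on the uniqueness of geodesics (their Proposition~A.8 and Lemmas~A.1--A.3). In all, more than a dozen auxiliary results are involved.

This paper gives a proof in which neither set appears. The hypotheses already supply a ball through each point of $L(\lambda)$ and through each point of its complement, and it is enough to work with one such ball at a time. An outer ball shows that the estimator is not too large, and an inner ball shows that it is not too small. The only probabilistic input is Lemma~\ref{lemma:sample}, which concerns two balls and involves neither the level nor the estimator. Of the volume assumption in \citet{Bolon2024}, only a special case is used. A Taylor expansion shows that this case always holds, so the assumption can be dropped.

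Some ingredients are borrowed. The volume estimate for the intersection of two Euclidean balls, and its combination with a union bound over a net, come from \citet{Walther1997}; see \citet{Dumbgen1996} for the analogous rate for convex hulls. Lemma~\ref{lemma:sample} is a two-ball form of Lemma~B.1 of \citet{Bolon2024}, whose proof also passes to balls centered on a net. The inclusions \eqref{eq:labels} appear in the proof of their Lemma~B.2. What is new is the direct passage from two balls to the theorem, and the removal of the volume assumption. No result of those papers is assumed here.

Section~\ref{sec:notation} fixes the notation and Section~\ref{sec:estimator} recalls the estimator. Section~\ref{sec:consistency} states the assumptions and the theorem, and Section~\ref{sec:discussion} closes with some comments. The theorem is proved in Appendix~\ref{app:consistency}. Appendix~\ref{app:volume} contains the Taylor expansion that replaces the volume assumption.

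\section{Preliminaries and notation}
\label{sec:notation}

\subsection{Riemannian manifolds and balls}

Throughout, $M$ is a complete and connected Riemannian manifold of dimension $d\geq1$, with geodesic distance $\dist$ and volume measure $\Vol$. Densities are taken with respect to $\Vol$, and $B_r[x]$ is the closed ball with center $x$ and radius $r\geq0$. By the Hopf--Rinow theorem \citep[Ch.~6]{Lee2018}, closed balls are compact and any two points are joined by a minimizing geodesic. Hence balls are connected and, for $r,s\geq0$,
\begin{equation}
\label{eq:meet}
B_r[x]\cap B_s[y]\neq\emptyset
\quad\Longleftrightarrow\quad
\dist(x,y)\leq r+s.
\end{equation}

An $\eta$-net for $A\subset M$ is a finite set $T\subset M$ such that each point of $A$ is within distance $\eta$ of $T$. A compact set has $\eta$-nets with $O(\eta^{-d})$ points as $\eta\to0$: cover it by finitely many Lipschitz images of $[0,1]^d$ and take the images of a grid.

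\subsection{Minkowski operations and Hausdorff distance}

The dilation and the opening of $A\subset M$ are
\[
A\oplus rB=\bigcup_{x\in A}B_r[x],
\qquad
\Psi_r(A)=\bigcup_{B_r[x]\subset A}B_r[x].
\]
Thus $A=\Psi_r(A)$ means that each point of $A$ lies in a ball of radius $r$ contained in $A$. Note that \eqref{eq:meet} gives $B_{r+s}[x]=B_r[x]\oplus sB$. For non-empty compact sets, the Hausdorff distance is characterized by
\[
\dist_H(A_1,A_2)\leq t
\quad\Longleftrightarrow\quad
A_1\subset A_2\oplus tB \ \text{ and }\ A_2\subset A_1\oplus tB.
\]

\subsection{Almost sure bounds}

A statement depending on $n$ holds eventually almost surely (e.a.s.) if, with probability one, it is true for all large $n$. We write $Y_n=O_{\mathrm{a.s.}}(Z_n)$ if $\abs{Y_n}\leq C\abs{Z_n}$ e.a.s.\ for some constant $C$.

\section{The HDR estimator}
\label{sec:estimator}

Let $\X_n=\{X_1,\ldots,X_n\}$ be an i.i.d.\ sample from a density $f$ on $M$. Given a pilot estimator $f_n$ and a radius $r_n(\lambda)>0$, the estimator of \citet{Walther1997} and \citet{Bolon2024} is built as follows.
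\begin{enumerate}[label=\textit{Step \arabic*:},leftmargin=0.7in]
\item Form the high density subsample $\X_n^+(\lambda)=\{X_i\colon f_n(X_i)\geq\lambda\}$.
\item Call $X_i$ a \emph{center} if every observation in $B_{r_n(\lambda)}[X_i]$, including $X_i$, belongs to $\X_n^+(\lambda)$.
\item Set
\begin{equation}
\label{eq:estimator}
L_n(\lambda)=\bigcup_{X_i\text{ is a center}}B_{r_n(\lambda)}[X_i].
\end{equation}
\end{enumerate}
The radius will be required to stay below
\[
r_0(\lambda)=\sup\big\{r>0\colon L(\lambda)=\Psi_r\big(L(\lambda)\big)\big\},
\]
with the convention $\sup\emptyset=0$.

\section{Consistency of the HDR estimator}
\label{sec:consistency}

Sections~\ref{sec:assM} and~\ref{sec:assL} recall the hypotheses of \citet{Bolon2024}, with their labels. The convergence rate is stated in Section~\ref{sec:rate}.

\subsection{Assumptions on the manifold $M$}
\label{sec:assM}

\begin{assM}
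\leavevmode
\begin{enumerate}[label={(M\arabic*)}]
\item \label{ass:M1} $M$ is complete and connected.
\item \label{ass:M2} For some constants $a_0,\rho>0$,
\[
\Vol\big(B_{r_1}[x_1]\cap B_{r_2}[x_2]\big)\geq a_0\min\{r_1,r_2,\rho\}^{(d-1)/2}\min\{\varepsilon,\rho\}^{(d+1)/2}
\]
whenever $x_1,x_2\in M$, $r_1,r_2>0$ and $0<\varepsilon\leq r_1+r_2-\dist(x_1,x_2)$.
\end{enumerate}
\end{assM}

\citet{Bolon2024} relate \ref{ass:M2} to non-negative bounded curvature and positive injectivity radius. Only the following local statement, about two balls of the same radius, is needed here.

\begin{prop}
\label{prop:volume}
Let $M$ satisfy \ref{ass:M1} and let $N\subset M$ be compact. For every sufficiently small $s>0$ there is a constant $a>0$ such that
\[
\Vol\big(B_s[t_1]\cap B_s[t_2]\big)\geq a\,\eta^{(d+1)/2}
\]
whenever $0<\eta\leq s$, $\dist(t_1,t_2)\leq2s-\eta$ and $B_s[t_1]\cap B_s[t_2]\subset N$.
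\end{prop}

Under \ref{ass:M2} there is nothing to prove: take $r_1=r_2=s\leq\rho$ and $a=a_0s^{(d-1)/2}$. Appendix~\ref{app:volume} proves the proposition without \ref{ass:M2}.

\begin{remark}
\label{rem:M2}
Read literally, \ref{ass:M2} cannot hold. If $x_1=x_2$, $r_2=\varepsilon=\rho$ and $r_1\to0$, its left side has order $r_1^d$ and its right side has order $r_1^{(d-1)/2}$. The natural repair is to require $\varepsilon\leq\min\{r_1,r_2\}$, which still covers the case just used. The theorem below does not assume \ref{ass:M2}, so it does not depend on how this point is settled.
\end{remark}

\subsection{Assumptions on the HDRs}
\label{sec:assL}

\begin{assL}
The density $f$ is continuous, and there are constants $0<l\leq u<\sup f$ and $k,\delta>0$ with the following properties. For every $\lambda\in[l-\delta,u+\delta]$,
\begin{enumerate}[label={(L\arabic*)}]
\item \label{ass:L1} $\delta<r_0(\lambda)<+\infty$;
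\item \label{ass:L2} $L(\lambda)^c=\Psi_\delta\big(L(\lambda)^c\big)$;
\item \label{ass:L3} $L(\lambda)$ is compact.
\end{enumerate}
For every $\lambda\in[l,u]$ and $\abs{\eta}\leq\delta$,
\begin{enumerate}[label={(L\arabic*)},start=4]
\item \label{ass:L4} $\dist_H\big(L(\lambda),L(\lambda+\eta)\big)\leq k\abs{\eta}$.
\end{enumerate}
\end{assL}

Assumption~\ref{ass:L1} forces $l-\delta>0$, since otherwise $L(l-\delta)=M$ and $r_0(l-\delta)=+\infty$.

\subsection{Convergence rate of the estimator}
\label{sec:rate}

The next result is Theorem~4.2 of \citet{Bolon2024}, with \ref{ass:M2} removed from the hypotheses.

\begin{theorem}
\label{th:main}
Let $M$ be a $d$-dimensional Riemannian manifold satisfying \ref{ass:M1}, and let $\X_n$ be an i.i.d.\ sample from a density $f$ satisfying Assumptions~L. Suppose that
\[
D_n=\sup_{x\in M}\abs{f_n(x)-f(x)}\to0
\]
almost surely, and that the (possibly random) radii satisfy, e.a.s.,
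\begin{equation}
\label{eq:radius}
\delta<r_n(\lambda)<r_0(\lambda)-\delta
\quad\text{for all }\lambda\in[l,u].
\end{equation}
Then there is a constant $C$, depending only on $M$, $f$, $l$ and $\delta$, such that, e.a.s.,
\[
\sup_{\lambda\in[l,u]}\dist_H\big(L(\lambda),L_n(\lambda)\big)\leq kD_n+C\left(\frac{\log n}{n}\right)^{\frac{2}{d+1}}.
\]
In particular,
\[
\sup_{\lambda\in[l,u]}\dist_H\big(L(\lambda),L_n(\lambda)\big)
=O_{\mathrm{a.s.}}\left(\max\left\{D_n,\left(\frac{\log n}{n}\right)^{\frac{2}{d+1}}\right\}\right).
\]
\end{theorem}

\begin{remark}
The exceptional event in Lemma~\ref{lemma:sample} does not involve $\lambda$, $f_n$ or $r_n(\lambda)$, and the rest of the proof is deterministic. This is why uniformity in the level, and the dependence of $f_n$ and $r_n(\lambda)$ on the data, need no separate argument.
\end{remark}

\section{Discussion and future work}
\label{sec:discussion}

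The convergence rate of granulometric smoothing has been reduced to one statement about the observations lying in two balls. As a by-product, it holds with no condition on the curvature or the injectivity radius of $M$. This includes, for instance, hyperbolic spaces and the manifold of positive definite matrices with its affine-invariant metric. The results of \citet{Bolon2024} on HDRs with a given probability content (their Theorems~5.1 and~5.3) use Assumptions~M only through their Theorem~4.2, so \ref{ass:M2} can be dropped from them as well.

The smooth structure of $M$ enters the proof only through the size of nets and Proposition~\ref{prop:volume}. Uniqueness of geodesics plays no role in Appendix~\ref{app:consistency}. This suggests studying the estimator on geodesic spaces with branching, such as networks. The consistency of the radius selector of \citet{Bolon2024} is a separate result, and it has not been considered here.

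\appendix

\section{Consistency of $L_n(\lambda)$}
\label{app:consistency}

The proof of Theorem~\ref{th:main} requires one lemma. It says that two balls which meet where $f$ is positive share an observation after a small enlargement of the second ball. The first ball is left unchanged.

\begin{lemma}
\label{lemma:sample}
Let $\X_n$ be an i.i.d.\ sample from a continuous density $f$ that is positive on a compact set $K$, and let $\sigma>0$. There is a constant $C>0$ such that, with $\varepsilon_n=C(\log n/n)^{2/(d+1)}$, the following holds e.a.s.: for all $x_1,x_2\in M$ and all $r_1,r_2\geq\sigma$,
\begin{equation}
\label{eq:sample}
B_{r_1}[x_1]\cap B_{r_2}[x_2]\cap K\neq\emptyset
\quad\Longrightarrow\quad
B_{r_1}[x_1]\cap B_{r_2+\varepsilon_n}[x_2]\cap\X_n\neq\emptyset.
\end{equation}
\end{lemma}

\begin{proof}
By continuity, $f\geq b>0$ on a compact neighborhood $N$ of $K$. Fix $s\leq\sigma/2$ so small that $K\oplus2sB\subset N$ and Proposition~\ref{prop:volume} applies, with constant $a$. Define $\eta=\eta_n$ by
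\[
ab\,\eta^{(d+1)/2}=\frac{6\log n}{n},
\]
and put $\varepsilon_n=5\eta$. For large $n$ we have $4\eta\leq s$, and $N$ has an $\eta$-net $T$ with at most $n^2$ points, because $\eta^{-d}=o(n^2)$.

Call $B_s[t_1]\cap B_s[t_2]$ a \emph{lens} if it is contained in $N$, $t_1,t_2\in T$ and $\dist(t_1,t_2)\leq2s-\eta$. There are at most $n^4$ lenses. Each has probability at least $6\log n/n$ by Proposition~\ref{prop:volume}, so it misses $\X_n$ with probability at most $n^{-6}$. By the Borel--Cantelli lemma, e.a.s.\ every lens contains an observation.

It remains to find a lens inside $B_{r_1}[x_1]\cap B_{r_2+5\eta}[x_2]$, given a point $p\in B_{r_1}[x_1]\cap B_{r_2}[x_2]\cap K$. By \eqref{eq:meet}, there are points
\[
y_1\in B_{r_1-s-\eta}[x_1]\cap B_{s+\eta}[p],
\qquad
y_2\in B_{r_2-s+4\eta}[x_2]\cap B_{s-4\eta}[p].
\]
Both lie in $B_{2s}[p]\subset N$, so we can choose $t_j\in T$ with $\dist(t_j,y_j)\leq\eta$. The triangle inequality gives
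\[
\dist(t_1,t_2)\leq2s-\eta,
\qquad
B_s[t_1]\subset B_{r_1}[x_1],
\qquad
B_s[t_2]\subset B_{r_2+5\eta}[x_2]\cap B_{2s}[p].
\]
Hence $B_s[t_1]\cap B_s[t_2]$ is the required lens.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Lemma~\ref{lemma:sample} with $K=L(l-\delta)$, which is compact by \ref{ass:L3}, and $\sigma=\delta/2$. E.a.s., both \eqref{eq:radius} and \eqref{eq:sample} hold, together with
\[
D_n<\delta,\qquad kD_n\leq\delta/2,\qquad\varepsilon_n\leq\delta/2.
\]
Fix such an outcome and such an $n$, take any $\lambda\in[l,u]$, and write $D=D_n$, $\varepsilon=\varepsilon_n$ and $r=r_n(\lambda)$. We show that $\dist_H(L(\lambda),L_n(\lambda))\leq kD+\varepsilon$. The definition of $D$ gives
\begin{equation}
\label{eq:labels}
\X_n\cap L(\lambda+D)\subset\X_n^+(\lambda)\subset L(\lambda-D).
\end{equation}

\medskip
\noindent\textit{Step 1: $L_n(\lambda)\subset L(\lambda)\oplus(kD+\varepsilon)B$.}
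Let $X_i$ be a center. We claim that
\begin{equation}
\label{eq:outer}
B_{r-\varepsilon}[X_i]\subset L(\lambda-D).
\end{equation}
Suppose not. The ball is connected and $f(X_i)\geq\lambda-D>l-\delta$, so it contains a point $p$ with $l-\delta\leq f(p)<\lambda-D$. Then $p\in K$, and \ref{ass:L2} provides a ball with $p\in B_\delta[z]\subset L(\lambda-D)^c$. Applying \eqref{eq:sample} to $B_\delta[z]$ and $B_{r-\varepsilon}[X_i]$ yields an observation in $B_\delta[z]\cap B_r[X_i]$. By \eqref{eq:labels} this observation is not in $\X_n^+(\lambda)$, which is impossible since $X_i$ is a center. So \eqref{eq:outer} holds, and \ref{ass:L4} gives
\[
B_r[X_i]=B_{r-\varepsilon}[X_i]\oplus\varepsilon B
\subset L(\lambda-D)\oplus\varepsilon B
\subset L(\lambda)\oplus(kD+\varepsilon)B.
\]

\medskip
\noindent\textit{Step 2: $L(\lambda)\subset L_n(\lambda)\oplus(kD+\varepsilon)B$.}
Let $x\in L(\lambda)$. Since $r_0(\lambda)>r+\delta$, there is a ball with $x\in B_R[c]\subset L(\lambda)$ and $R>r+\delta$. We claim that
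\begin{equation}
\label{eq:inner}
B_{R-kD}[c]\subset L(\lambda+D).
\end{equation}
Suppose not. By \ref{ass:L2}, $B_{R-kD}[c]$ meets a ball $B_\delta[z]\subset L(\lambda+D)^c$. By \eqref{eq:meet}, there is then a point $w\in B_R[c]\cap B_{\delta-kD}[z]$. Thus $w\in L(\lambda)$, while $B_{kD}[w]\subset B_\delta[z]$ misses $L(\lambda+D)$. This contradicts \ref{ass:L4}, so \eqref{eq:inner} holds.

Put $R'=R-r-kD>\delta/2$. By \eqref{eq:inner} and \eqref{eq:labels}, every observation in $B_{R'}[c]$ is a center. By \eqref{eq:meet}, the ball $B_{R'}[c]\subset K$ meets $B_{r+kD}[x]$. Applying \eqref{eq:sample} to these two balls yields a center $X_i$ with $\dist(X_i,x)\leq r+kD+\varepsilon$. Therefore
\[
x\in B_r[X_i]\oplus(kD+\varepsilon)B\subset L_n(\lambda)\oplus(kD+\varepsilon)B.
\]
In particular $L_n(\lambda)$ is non-empty, and the two steps give the stated bound.
\end{proof}

\section{About Assumption (M2)}
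\label{app:volume}

This appendix is needed only to remove \ref{ass:M2} from the hypotheses. It uses the following standard properties of normal coordinates \citep[see][Chs.~5 and~6]{Lee2018}. For compact $N\subset M$ there is $s_0\in(0,1]$ such that, for $p\in N$ and $v,w\in T_pM$ of norm at most~$s_0$:
\begin{enumerate}[label=(\alph*)]
\item \label{it:exp} $\exp_p$ is injective on $\{\norm{w}\leq s_0\}$, with Jacobian at least $1/2$;
\item \label{it:smooth} $F_p(v,w)=\dist(\exp_pv,\exp_pw)^2$ is jointly smooth in $(p,v,w)$, with $F_p(v,0)=\norm{v}^2$ and, by the Gauss lemma, $\nabla_wF_p(v,0)=-2v$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:volume}]
By \ref{it:smooth}, Taylor's formula and compactness, there is a constant $A\geq1$ such that
\begin{equation}
\label{eq:taylor}
F_p(v,w)\leq\norm{v}^2-2\langle v,w\rangle+A\norm{w}^2
\end{equation}
for all such $p$, $v$ and $w$. Fix $s\leq s_0$ and set $\theta=\sqrt{s/(64Ad)}\leq1/8$.

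Let $t_1$, $t_2$ and $\eta$ be as in the statement, and let $p$ be the midpoint of a minimizing geodesic from $t_1$ to $t_2$. Then $p\in B_s[t_1]\cap B_s[t_2]\subset N$, and $t_1=\exp_pv$, $t_2=\exp_p(-v)$ with $\norm{v}\leq s-\eta/2$. In orthonormal coordinates on $T_pM$ whose first axis contains $v$, consider the box
\[
Q=\big\{w\colon\abs{w_1}\leq\theta\eta,\ \abs{w_j}\leq\theta\sqrt{\eta}\ \text{ for }2\leq j\leq d\big\}.
\]
Since $\eta\leq s\leq1$, each $w\in Q$ satisfies $A\norm{w}^2\leq Ad\theta^2\eta=s\eta/64$, and hence $\norm{w}\leq s_0$. Moreover, $2\abs{\langle v,w\rangle}\leq s\eta/4$. So \eqref{eq:taylor} gives
\[
F_p(\pm v,w)\leq s\Big(s-\frac{\eta}{2}\Big)+\frac{s\eta}{4}+\frac{s\eta}{64}\leq s^2.
\]
That is, $\exp_p(Q)\subset B_s[t_1]\cap B_s[t_2]$. By \ref{it:exp}, the volume of $\exp_p(Q)$ is at least $\frac12(2\theta)^d\eta^{(d+1)/2}$.
\end{proof}

\end{document}
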